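\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{example}[lemma]{Example}
\newcommand{\nc}{\newcommand}
\nc{\rmkend}{\hfill$\triangledown$}
\nc{\g}{\mathfrak g}\nc{\h}{\mathfrak h}
\nc{\C}{\mathbb C}\nc{\Z}{\mathbb Z}\nc{\bbF}{\mathbb F}\nc{\bbK}{\mathbb K}
\nc{\cA}{\mathcal A}\nc{\cC}{\mathcal C}\nc{\cJ}{\mathcal J}\nc{\cN}{\mathcal N}
\nc{\cO}{\mathcal O}\nc{\cP}{\mathcal P}\nc{\cS}{\mathcal S}\nc{\cT}{\mathcal T}
\nc{\sfK}{\mathsf K}\nc{\sfW}{\mathsf W}\nc{\sfc}{\mathsf c}
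\nc{\by}{\mathbf y}\nc{\bw}{\mathbf w}\nc{\bi}{\mathbf i}
\nc{\al}{\alpha}\nc{\del}{\delta}\nc{\la}{\lambda}\nc{\Ups}{\Upsilon}
\nc{\ot}{\otimes}\nc{\ol}{\overline}
\nc{\Hom}{\operatorname{Hom}}\nc{\End}{\operatorname{End}}
\nc{\Ad}{\operatorname{Ad}}\nc{\id}{\operatorname{id}}\nc{\op}{\mathrm{op}}

\title[Boundary qKZ equations and elliptic K-matrices]{Boundary quantum KZ equations and elliptic K-matrices from quantum symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Frenkel--Reshetikhin theory of quantum KZ equations to all quantum symmetric pairs of untwisted affine type.
Composing vertex operators with a morphism of modules over the coideal subalgebra, we solve Cherednik's two-boundary quantum KZ equations and prove that the solutions are complete.
Their connection matrices are elliptic solutions of the reflection equation of face type.
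This gives an elliptic deformation of the trigonometric K-matrix of every such pair on every irreducible finite-dimensional module.
At integrable level it gives boundary weights for restricted face models.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Quantum KZ equations}
The highest weight modules $L(\la)$ and the finite-dimensional modules $V$ of a quantum affine algebra $U_q(\g)$ are linked by vertex operators $L(\la)\to L(\mu)\ot V(z)$.
I.~Frenkel and N.~Reshetikhin showed in \cite{FR92} that matrix elements of products of vertex operators obey difference equations built from trigonometric R-matrices, the quantum Knizhnik--Zamolodchikov (qKZ) equations.
They also showed that the connection matrices are elliptic solutions of the Yang--Baxter equation of face type.
This explained the origin of solvable face models such as those of \cite{JMO88}, and led to the universal constructions of \cite{ABRR98,JKOS99}.

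At the same time, I.~Cherednik introduced qKZ equations with two reflecting boundaries \cite{Che92}.
Besides R-matrices, they involve two K-matrices, \emph{i.e.}, solutions of the reflection equation, see \cite{Skl88}.
They have been solved in particular families, for instance by level one vertex operators for the XXZ chain \cite{JKKMW95}, by integrals for $\widehat{\mathfrak{sl}}_2$ \cite{RSV18}, and by power series attached to affine Hecke algebras \cite{Sto15}.

\subsection{Trigonometric and elliptic K-matrices}
Trigonometric K-matrices now have a uniform source in the quantum symmetric pairs $(U_q(\g),B)$ of G.~Letzter and S.~Kolb \cite{Let99,Kol14}.
The corresponding universal K-matrices were constructed by A.~Appel and B.~Vlaar \cite{AV22,AV25a,AV25b}, building on \cite{BW18,BK19,Kol20}.
In \cite{AV24} they used these to define boundary transfer matrices.
They also predicted a boundary counterpart of the intertwiners of \cite{FR92}, involving infinite-dimensional $B$-modules \cite[Sec.~6.9]{AV24}.

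Elliptic K-matrices have been found case by case.
Boundary weights for face models were computed in \cite{BPO96,BP96} for $\widehat{\mathfrak{sl}}_2$, and diagonal ones in \cite{BFKZ96} for the vector representations in classical types; see \cite{FSHY97} for the Belavin model.
The closest result to ours is due to J.~Stokman \cite{Sto15}.
Using Hecke algebras, he obtained a four-parameter family for the two-dimensional module of $U_q(\widehat{\mathfrak{sl}}_2)$ as connection matrices of boundary qKZ equations.
We know of no earlier construction that is uniform in the type and in the module.

\subsection{Present work}
We develop the boundary counterpart of \cite{FR92} for every quantum symmetric pair of untwisted affine type, with no restriction on the Satake diagram.
The infinite-dimensional $B$-modules are the restrictions of the modules $L(\la)$.
Take a finite-dimensional $B$-module $M$, a $B$-morphism $f\colon L(\mu_0)\to M$, and vertex operators $\Phi_j\colon L(\mu_j)\to L(\mu_{j-1})\ot V_j(z_j)$, where $\mu_N=\la$.
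We study the series
\[
\Psi=f\,\Phi_1(z_1)\cdots\Phi_N(z_N)\,v_\la
\]
with values in $M\ot V_1\ot\cdots\ot V_N$.
The weights $\mu_j$ are either generic or dominant integral.
Our results are as follows.

\begin{enumerate}\itemsep2mm
\item The series $\Psi$ satisfies Cherednik's equations (Theorem~\ref{thm:qKZ}).
One boundary is given by the tensor K-matrix of $B$.
The other is given by the \emph{antipode} of the basic K-matrix, dressed by $\la$, whereas the transfer matrices of \cite{AV24} use its inverse.

\item These compositions form a basis of the $B$-morphisms from $L(\la)$ to $M\ot V_1(z_1)\ot\cdots\ot V_N(z_N)$ (Theorem~\ref{thm:fact}).
For generic weights this yields a fundamental system of solutions (Corollary~\ref{cor:fund}).
For dominant integral weights it is a boundary fusion rule.

\item Suppose that $\dim M=1$, that the $V_j$ are irreducible, and that the step $p$ of the equations has $|p|\ne1$.
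Then $\Psi$ is meromorphic, and its connection matrices are, up to a scalar, elliptic solutions of the reflection equation of face type (Theorem~\ref{thm:elliptic}).
For generic weights they tend to the trigonometric K-matrix as $p\to0$ (Proposition~\ref{prop:limit}).
For dominant integral weights they are boundary weights of the restricted face models.
\end{enumerate}

The overall strategy is that of \cite{FR92}.
A differential analogue of (1) for split real semisimple groups is due to J.~Stokman and N.~Reshetikhin \cite{SR22}.
Their boundary fusion operator, studied further in \cite{BoK24}, is the classical finite type version of our case $N=1$.
The main new steps are Proposition~\ref{prop:onepoint}, which produces the second K-matrix, and Lemma~\ref{lem:key}, which treats generic and integrable weights at once.
The truncation used in that lemma is modelled on fusion products of Kazhdan--Lusztig type, cf.~\cite{KS95}.

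\subsection{Notation}
We work over $\C$.
We fix a transcendental number $q$ with $|q|\neq1$ and a value of $\log q$, so that $q^t$ is defined for $t\in\C$.
Subscripts on operators indicate tensor factors, and $T_a$ denotes the substitution $z\mapsto az$.

\section{Quantum affine symmetric pairs and K-matrices}

In this section we fix conventions and recall the properties of universal K-matrices that we need.
We then introduce the K-matrix of the second boundary.

\subsection{Quantum affine algebras \cite{Kac90,Lus94}}
Let $\g$ be an untwisted affine Lie algebra with Cartan subalgebra $\h$, simple roots $\al_i$, simple coroots $h_i$ ($i\in I$) and null root $\del$.
Let $Q$ be the root lattice, $Q^+$ its positive cone, and $Q_Y$ the sublattice spanned by the $\al_i$ with $i\in Y\subseteq I$.
The invariant form on $\h^*$ satisfies $(\al_i,\al_i)\in2\Z_{>0}$.
Fix $\rho\in\h^*$ with $\rho(h_i)=1$, and set $\sfc(\mu)=(\mu,\mu+2\rho)$.

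Let $U=U_q(\g)$, with the usual generators $E_i,F_i,k_h$ and the coproduct
\[
\Delta(E_i)=E_i\ot1+k_i\ot E_i,\quad \Delta(F_i)=F_i\ot k_i^{-1}+1\ot F_i,\quad \Delta(k_h)=k_h\ot k_h .
\]
Let $U^+$ and $U^-$ be generated by the $E_i$ and by the $F_i$, let $U^{\ge0}$ be generated by the $E_i$ and the $k_h$, and let $U'=U_q([\g,\g])$.
A \emph{weight module} is an $\h^*$-graded $U$-module on which $k_h$ acts in weight $\nu$ by $q^{\nu(h)}$.
For $\xi\in\h^*$, the operator $q^\xi$ acts in weight $\nu$ by $q^{(\xi,\nu)}$.
The antipode satisfies $S^2=\Ad(q^{-2\rho})$.

For $\varphi\in\End(\h^*)$, let $\kappa^\varphi$ act in weights $(\mu,\nu)$ by $q^{(\varphi(\mu),\nu)}$.
The universal R-matrix is $R=\kappa^{\id}\,\Xi$, where $\Xi=\sum_aF^a\ot E_a$ for dual homogeneous bases of $U^-$ and $U^+$.
It satisfies $R\Delta=\Delta^{\op}R$, $(S\ot S)(R)=R$ and
\begin{equation}\label{Rcop}
(\Delta\ot\id)(R)=R_{13}R_{23},\qquad(\id\ot\Delta)(R)=R_{13}R_{12}.
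\end{equation}
Set $\Omega=\sum_aF^aS(E_a)$.
On a weight module with locally finite $U^+$-action, the \emph{Casimir operator}, given in weight $\nu$ by $q^{-\sfc(\nu)}\Omega$, commutes with $U$ \cite{Dri90}.
On a module of highest weight $\mu$ it is the scalar $q^{-\sfc(\mu)}$.

\subsection{Quantum symmetric pairs \cite{Kol14,RV22}}
Fix a generalized Satake diagram $(X,\tau)$ and parameters $(\gamma,\sigma)$ as in \cite[Sec.~5.2]{AV24}.
Thus $X\subset I$ is of finite type, with longest Weyl group element $w_X$, and $\tau$ is a diagram involution preserving $X$.
The isometric involution $\theta=-w_X\tau$ of $\h^*$ fixes $Q_X$ pointwise and sends $\del$ to $-\del$.
We write $\nu_\pm=(\nu\pm\theta\nu)/2$.
The map $\theta$ lifts to an algebra automorphism $\phi$ of $U$, depending on $\gamma$, which fixes $U_q(\g_X)$ pointwise and sends $k_h$ to $k_{\theta h}$.

The coideal subalgebra $B$ is generated by $U_q(\g_X)$, the $k_h$ with $\theta h=h$, and
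\[
B_i=F_i+\phi(F_i)+\sigma_ik_i^{-1}\qquad(i\notin X).
\]
Set $B_i=F_i$ for $i\in X$.
Let $B^{\ge0}$ be generated by the $E_i$ with $i\in X$ and the $k_h$ with $\theta h=h$.
For a word $\bi$ in $I$, let $F_\bi$ and $B_\bi$ be the corresponding products.
We use two facts from \cite[Secs.~5, 6]{Kol14}.
\begin{enumerate}
\item[(B1)] $B\subset U'$, $\Delta(B)\subseteq B\ot U'$, and $B_i-F_i\in U^{\ge0}$.
\item[(B2)] If a set of monomials $F_\bi$ is a basis of $U^-$, then the corresponding $B_\bi$ form a basis of $B$ as a right $B^{\ge0}$-module.
\end{enumerate}

The algebra $B$ is graded by $(\h^*)^\theta$ through $\beta\mapsto\beta_+$.
A \emph{weight $B$-module} is a graded module $M=\bigoplus_\zeta M_\zeta$, supported on weights with $\zeta(h_i)\in\Z$ for $i\in X$, such that $k_h$ acts on $M_\zeta$ by $q^{\zeta(h)}$.
Morphisms of weight $B$-modules are required to preserve the grading.

\subsection{Grading shift}
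Let $s\in\h^*$ be determined by $(s,s)=0$, $(s,\al_i)=0$ for $i\in X$, and $(s,\al_i)=1$ for $i\notin X$.
Set $d=(s,\del)>0$.
The element $s+\theta s$ is $\theta$-fixed and orthogonal to $Q$, so it vanishes.
Hence $\theta s=-s$ and $\tau s=s$.
Set
\[
P_0=\{\nu\in\h^*\mid(\nu,\del)=0,\ \nu(h_i)\in\Z\text{ for all }i\in I\}.
\]

Let $\cC$ be the category of finite-dimensional $U'$-modules of type $\mathbf 1$.
We regard the weights of $V\in\cC$ as elements of $P_0$ orthogonal to $s$.
The duals $V^*$ and ${}^*V$ are defined using $S$ and $S^{-1}$, respectively.
The module $V(z)$ is obtained by multiplying the action of an element of weight $\beta$ by $z^{(s,\beta)}$.
Giving $z$ the weight $\del/d$ makes $V[z^{\pm1}]$ a weight $U$-module.
On this module, and on $V((z))$,
\begin{equation}\label{qxi}
q^\xi=q^\xi_V\,T_{a},\qquad a=q^{(\xi,\del)/d},
\end{equation}
where $q^\xi_V\in\End(V)$.
An element $\beta\in Q$ is determined by $(s,\beta)$ and its class modulo $\del$.
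So in each degree in $z$, only finitely many weight spaces of $U'$ act nontrivially on $V$.
In particular, $R$ acts on $V(z)\ot W(zx)$ by a power series $R_{V,W}(x)$.

Let $\psi$ be the involution of $U$ given by $E_i\mapsto-F_{\tau(i)}$, $F_i\mapsto-E_{\tau(i)}$, $k_h\mapsto k_{-\tau h}$.
It reverses the coproduct, so $S\psi=\psi S^{-1}$, and $(\psi\ot\psi)(R)=R_{21}$.
Hence $R^\psi=(\psi\ot\id)(R)$ satisfies $R^\psi_{21}=R^\psi$.
Let $\ol V$ be the pullback of $V$ by $\psi$.
The pullback of $V(z)$ is $\ol V(1/z)$, and $R^\psi$ acts on $V(z)\ot W(w)$ by $R_{\ol V,W}(zw)$.

\subsection{Universal K-matrices \cite{AV22,AV25b}}
Let $\Xi_X$ be the part of $\Xi$ supported on $Q_X$.
Set $J=\kappa^\theta\,\Xi_X$ and $R'=(\phi^{-1}\ot\id)(R)$.
Parts (1) and (2) below are in \cite[Sec.~8]{AV22}, and part (3) is in \cite[Secs.~5.6, 6.4]{AV25b}.
See also \cite[Sec.~5]{AV24} for a summary, and \cite{Kol20,KY26} for the support property \eqref{support}.

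\begin{theorem}\label{thm:K}\hfill
\begin{enumerate}\itemsep1mm
\item There is a sum $\Ups=\sum_{\beta\in Q^+}\Ups_\beta$ with $\Ups_\beta\in U^+_\beta$, $\Ups_0=1$, and $\Ups_\beta=0$ unless $\theta\beta=-\beta$, such that $\Ups b=\phi^{-1}(b)\Ups$ for $b\in B$ and
\begin{equation}\label{Upscop}
J\,\Delta(\Ups)=\Ups_2\,R'\,\Ups_1 .
\end{equation}
\item There is a natural invertible operator $g$ on weight modules integrable over $U_q(\g_X)$, sending weight $\nu$ to weight $w_X\nu$, such that
\begin{equation}\label{gauge}
\Ad(g)\circ\phi^{-1}=\psi,\qquad\Delta(g)=(g\ot g)J .
\end{equation}
Thus $K=g\Ups$ satisfies $Kb=\psi(b)K$ for $b\in B$, and $\Delta(K)=K_2R^\psi K_1$.
\item The tensor K-matrix $\bbK=R^\psi K_2R=g_2R'_{21}\Ups_2R$, with its second factor acting on $V(z)$, has the form
\begin{equation}\label{support}
\bbK=g_2\,\kappa^{\id+\theta}\,\Theta_V(z),\qquad\Theta_V(z)\in(B\ot\End V)[[z]].
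\end{equation}
On a weight $B$-module $M$ it defines a $B$-morphism
\[
\bbK_{M,V}(z)\colon M\ot V(z)\to M\ot\ol V(1/z),
\]
natural in $M$ and $V$ and invertible at $z=0$.
With the factors of $M\ot V(z)\ot W(w)$ labelled $0,1,2$, we have
\begin{equation}\label{Kcop}
\bbK_{M\ot V,W}=R^\psi_{12}\,\bbK_{02}\,R_{12},\qquad\bbK_{M,V\ot W}=\bbK_{02}\,R^\psi_{12}\,\bbK_{01}.
\end{equation}
\end{enumerate}
\end{theorem}

The operator $g$ is the product of a Lusztig operator for $w_X$, a Gaussian, and a character depending on $\gamma$.
After replacing $B$ by a grading shift of itself, we may and do assume that this character is trivial on $\del$.
Then $g$ commutes with multiplication by $z$.

\begin{remark}
The cited papers take $q$ to be an indeterminate.
Once the diagonal factors are removed, \eqref{Upscop} and the support property become statements about finite sums in $U'\ot U'$, with Laurent polynomial dependence on the parameters.
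They therefore hold for transcendental $q$, on modules with complex weights, and after extension of scalars.\rmkend
\end{remark}

\subsection{The left K-matrix}
For a natural operator $A$ on $\cC$, define $S(A)$ on $V$ as the transpose of $A$ on $V^*$.
For $\la\in\h^*$ we define an operator on $V((z))$ by
\[
K^\la=q^{\la+2\rho}\,S(K)\,q^{\tau\la}.
\]
By \eqref{qxi}, it is a difference operator:
\begin{equation}\label{step}
K^\la=K^\la_V(z)\,T_p,\qquad p=q^{2(\la+\rho,\del)/d},
\end{equation}
where $K^\la_V(z)\in\End(V)[[z]]$ is invertible.
Set $B^\la=\Ad(q^\la)S^{-1}(B)$.
This is a left coideal subalgebra containing $U_q(\g_X)$.

\begin{lemma}\label{lem:left}
The operator $K^\la$ depends only on $\la_-$, and
\[
K^\la\psi(b)=b\,K^\la\quad(b\in B^\la),\qquad\Delta(K^\la)=K^\la_2R^\psi K^\la_1 .
\]
In particular, $K^\la_V(z)$ is a $B^\la$-morphism $\ol V(1/pz)\to V(z)$.
\end{lemma}

\begin{proof}
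We have $S(g)q^{\tau\la}=q^{-\theta\la}S(g)$, and $q^{\la_+}$ commutes with $S(\Ups)$.
Hence $K^\la=q^{\la_-+2\rho}S(\Ups)q^{\la_-}S(g)$.

Applying $S$ to $Kb=\psi(b)K$ gives $a\,q^{2\rho}S(K)=q^{2\rho}S(K)\,\psi(a)$ for $a=S^{-1}(b)$.
Since $\psi\circ\Ad(q^\la)=\Ad(q^{-\tau\la})\circ\psi$, the intertwining property follows.

Finally, $(S\ot S)(R^\psi)=(\id\ot S^2)(R^\psi)$, so
\[
\Delta(S(K))=S(K)_2\,\Ad(q_2^{-2\rho})(R^\psi)\,S(K)_1 .
\]
Therefore $\Delta(K^\la)=K_2^\la\,\Ad(q_1^{\la+2\rho}q_2^{-\tau\la-2\rho})(R^\psi)\,K_1^\la$.
The terms of $R^\psi$ have weights $(\tau\beta,\beta)$ with $\beta\in Q^+$, so this conjugation is trivial.
\end{proof}

\section{Vertex operators and the boundary fusion rule}

In this section we describe all $B$-morphisms from a highest weight module to $M\ot V_1(z_1)\ot\cdots\ot V_N(z_N)$.

\subsection{Heights}
Fix $Y\in\{X,I\}$ and $\la_0\in\h^*$ such that $\la_0(h_i)\in\Z$ for $i\in Y$ and
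\begin{equation}\label{generic}
q^{2(\la_0,\beta)}\notin q^{\Z}\qquad\text{for all }\beta\in Q^+\setminus Q_Y .
\end{equation}
In the \emph{restricted case} $Y=I$, condition \eqref{generic} is empty.
In the \emph{generic case} $Y=X$, it excludes countably many hyperplanes of values of $(\la_0)_-$, because $(s,\beta)>0$ for the relevant $\beta$.
The set of \emph{heights} is
\[
\cS=\{\mu\in\la_0+P_0\mid(\mu,s)=0,\ \mu(h_i)\ge0\text{ for }i\in Y\}.
\]
All heights have the same level, and hence the same $p$ in \eqref{step}.

Let $\cO_Y$ be the category of weight modules with weights in $\la_0+P_0$, on which $U^+$ acts locally finitely and the $F_i$ with $i\in Y$ act locally nilpotently.
For $\mu\in\cS+\C\del$, let $L(\mu)$ be the quotient of the Verma module with highest vector $v_\mu$ by the relations $F_i^{\mu(h_i)+1}v_\mu=0$, $i\in Y$.
Adding a multiple of $\del$ to $\mu$ does not change $L(\mu)$ as a $U'$-module.

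\begin{lemma}\label{lem:ss}
Every module in $\cO_Y$ is a direct sum of modules $L(\mu)$, and these are simple.
\end{lemma}

\begin{proof}
This is the usual Casimir argument.
Singular vectors in $\cO_Y$ have weights in $\cS+\C\del$.
Let $\mu$ and $\mu-\beta$ be two such weights, with $0\ne\beta\in Q^+$.
The number $\sfc(\mu)-\sfc(\mu-\beta)=(\mu+(\mu-\beta)+2\rho,\beta)$ is a positive integer if $\beta\in Q_Y$, and lies in $2(\la_0,\beta)+\Z$ in any case.
By \eqref{generic}, the two Casimir eigenvalues are different.
Hence highest weight modules in $\cO_Y$ are simple.

Suppose that a module in $\cO_Y$ is larger than the sum of its simple submodules.
The quotient contains a singular vector, of weight $\mu$ say.
Lift it to a weight vector $v$ with generalized Casimir eigenvalue $q^{-\sfc(\mu)}$.
A vector of maximal weight in $U^+v$ is singular and has the same eigenvalue, so its weight is $\mu$.
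Thus $v$ is singular and generates a simple submodule, a contradiction.
\end{proof}

\subsection{Spherical maps and vertex operators}
For a weight $B$-module $M$ and $\mu\in\cS$, set $H_M(\mu)=\Hom_B(L(\mu),M)$.

\begin{lemma}\label{lem:Iwasawa}\hfill
\begin{enumerate}
\item If $\Pi$ is a $U^{\ge0}$-stable subspace of a $U$-module, then $U\Pi=B\Pi$.
\item The map $f\mapsto f(v_\mu)$ identifies $H_M(\mu)$ with the subspace of $M_{\mu_+}$ killed by the annihilator of $v_\mu$ in $B$.
\item If $Y=X$ and $\dim M<\infty$, this subspace is $\{m\in M_{\mu_+}\mid E_im=0,\ i\in X\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (B1), $B_\bi-F_\bi$ lies in the sum of the spaces $F_{\mathbf j}U^{\ge0}$ with $\mathbf j$ shorter than $\bi$.
Induction on the length gives (1).
In particular $L(\mu)=Bv_\mu$, which gives (2).

By the same triangularity and (B2), the Verma module is isomorphic to $B\ot_{B^{\ge0}}\C v_\mu$ as a $B$-module.
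By (1), the kernel of its projection to $L(\mu)$ is generated over $B$ by the singular vectors $F_i^{\mu(h_i)+1}v_\mu$, $i\in X$.
The element $F_i^{\mu(h_i)+1}$ kills every $m$ as in (3), since $\dim M<\infty$.
\end{proof}

For $V\in\cC$ and $\la,\mu\in\cS$, let $H_V(\la,\mu)$ be the space of \emph{vertex operators}, \emph{i.e.}, weight-preserving $U'$-morphisms
\[
\Phi\colon L(\la)\to(L(\mu)\ot V)((z)).
\]
Since $(\la,s)=(\mu,s)=0$, the vector $\Phi(v_\la)$ is a power series in $z$.
It has the form
\begin{equation}\label{triang}
\Phi(v_\la)=v_\mu\ot\langle\Phi\rangle+\cdots,\qquad\langle\Phi\rangle\in V_{\la-\mu},
\end{equation}
where the omitted terms have second factors of weight in $\la-\mu+(Q^+\setminus0)$.

\begin{lemma}[cf.~\cite{FR92,DJO93}]\label{lem:VO}
The map $\Phi\mapsto\langle\Phi\rangle$ identifies $H_V(\la,\mu)$ with
\[
\{v\in V_{\la-\mu}\mid E_i^{\mu(h_i)+1}v=0\text{ for }i\in Y\}.
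\]
All components of $\Phi(v_\la)$ lie in $L(\mu)\ot U^+\langle\Phi\rangle$.
\end{lemma}

\begin{proof}
A singular vector of weight $\la$ in $(L(\mu)\ot V)((z))$ is the same as a $U^+$-linear map of weight $\la$ from the graded dual of $L(\mu)$ to $V[z^{\pm1}]$.
This dual is $U^+/\sum_{i\in Y}U^+E_i^{\mu(h_i)+1}$.
For each $i\in Y$, the space $(L(\mu)\ot V)((z))$ embeds in a product of integrable modules over the $i$-th copy of $U_q(\mathfrak{sl}_2)$.
So the singular vector is killed by $F_i^{\la(h_i)+1}$, and it defines a vertex operator.
\end{proof}

The definitions and both lemmas make sense for finite-dimensional $M$ and $V$ over an extension field of $\C$.
We always regard $H_M(\mu)$ and $H_V(\la,\mu)$ as subspaces of $M$ and $V$.
They are cut out by linear equations, so they commute with extension of scalars.

\subsection{The fusion rule}
Let $M$ be a finite-dimensional weight $B$-module, let $V_1,\dots,V_N\in\cC$, and let $\la\in\cS$.
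The \emph{path space} is the finite-dimensional space
\[
\cP_{V_1,\dots,V_N}(\la)=\bigoplus_{\mu_0,\dots,\mu_{N-1}\in\cS}H_M(\mu_0)\ot H_{V_1}(\mu_1,\mu_0)\ot\cdots\ot H_{V_N}(\mu_N,\mu_{N-1}),
\]
where $\mu_N=\la$.
To $f\ot\Phi_1\ot\cdots\ot\Phi_N$ we attach the \emph{correlation function}
\begin{equation}\label{corr}
\Psi=(f\ot\id)(\Phi_1(z_1)\ot\id)\cdots\Phi_N(z_N)\,v_\la .
\end{equation}
It is a power series in $x_1=z_1$ and $x_j=z_j/z_{j-1}$ ($j>1$).
Indeed, the exponent of $x_j$ is $(s,\beta)\ge0$, where $\mu_{j-1}-\beta$ is the weight of the intermediate vector in $L(\mu_{j-1})$.
We write $\Psi_{V_1,\dots,V_N}(z_1,\dots,z_N)$ for the resulting linear map on the path space.

Similarly, a composition $(\Phi(z)\ot\id)\Phi'(zx)$ is a vertex operator for the module $V\ot W(x)$ over $\C((x))$.
Taking $\langle\,\cdot\,\rangle$ defines the \emph{fusion operator}
\[
\cJ_{V,W}(x)\colon\bigoplus_{\nu\in\cS}H_V(\nu,\mu)\ot H_W(\la,\nu)\to(V\ot W)[[x]].
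\]

\begin{theorem}\label{thm:fact}\hfill
\begin{enumerate}\itemsep1mm
\item Over $\bbF_N=\C((z_1))\cdots((z_N))$, the map $\Psi_{V_1,\dots,V_N}$ is an isomorphism
\[
\cP_{V_1,\dots,V_N}(\la)\ot\bbF_N\ \xrightarrow{\ \sim\ }\ \Hom_B\big(L(\la),M\ot V_1(z_1)\ot\cdots\ot V_N(z_N)\big).
\]
\item Over $\C((x))$, the map $\cJ_{V,W}(x)$ is an isomorphism onto $H_{V\ot W(x)}(\la,\mu)$.
\end{enumerate}
\end{theorem}

Part (2) is the bulk statement underlying \cite{FR92}; we include it because we need it for all $X$.
In the restricted case, (1) gives the fusion rule
\[
\dim\Hom_B(L(\la),M\ot V(z))=\sum_{\mu\in\cS}\dim H_V(\la,\mu)\,\dim\Hom_B(L(\mu),M)
\]
for all but finitely many $z\in\C^\times$.
Both parts rest on the following lemma.

\begin{lemma}\label{lem:key}
Let $Z$ be a weight $B$-module and $V\in\cC$.
Let $\Gamma\colon L(\la)\to(Z\ot V)((z))$ be a $B$-morphism such that $\Gamma(v_\la)$ is a power series.
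Then the constant term of $\Gamma(v_\la)$ is a finite sum of constant terms of vectors $(f\ot\id)\Phi(v_\la)$, with $\mu\in\cS$, $f\in\Hom_B(L(\mu),Z)$ and $\Phi\in H_V(\la,\mu)$.
The same holds for weight $U$-modules and weight-preserving $U$-morphisms in place of $B$-modules and $B$-morphisms.
\end{lemma}

\begin{proof}
The constant term of the evaluation is a $U'$-invariant pairing between $V((z))$ and ${}^*V[z^{\pm1}]$.
Since $B$ is a right coideal, contraction with this pairing turns $\Gamma$ into a $B$-morphism
\[
\widehat\Gamma\colon\cN=L(\la)\ot{}^*V[z^{\pm1}]\to Z .
\]
It kills the $U^{\ge0}$-stable subspace $\Pi=v_\la\ot z\,{}^*V[z]$.
By Lemma~\ref{lem:Iwasawa}(1), it kills the whole $U$-submodule $U\Pi$.

The quotient $\cN/U\Pi$ is generated by the image of $v_\la\ot{}^*V[z^{\pm1}]$.
On this image $U^+$ acts locally finitely, because it does not lower the degree in $z$.
Hence $\cN/U\Pi$ lies in $\cO_Y$.
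By Lemma~\ref{lem:ss}, it is a direct sum of modules $L(\mu_j-n_j\del/d)$ with $\mu_j\in\cS$ and $n_j\in\Z$.
Write $\widehat\Gamma=\sum_jf_j\pi_j$, where $\pi_j$ is the projection of $\cN$ onto the $j$-th summand and $f_j$ is the restriction of $\widehat\Gamma$ to it.

Under the same pairing, $\pi_j$ corresponds to $z^{n_j}\Phi_j$ for some nonzero $\Phi_j\in H_V(\la,\mu_j)$.
Since $\pi_j(\Pi)=0$ and $\langle\Phi_j\rangle\ne0$, we have $n_j\ge0$.
The constant term of $\Gamma(v_\la)$ is the restriction of $\widehat\Gamma$ to the finite-dimensional space $v_\la\ot{}^*V$.
Only finitely many $\pi_j$ are nonzero on this space, and they have $n_j=0$.
This proves the first claim.
The proof for $U$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fact}]
Let $\bbF$ be a field and $H\subseteq\bbF((z))^n$ a subspace.
A family of power series in $H$ is a basis if its constant terms form a basis of the space of constant terms of $H\cap\bbF[[z]]^n$.

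(1) By induction it suffices to treat $N=1$, with $M$ defined over an extension field $\bbF$ of $\C$.
By \eqref{triang}, the constant term of $(f\ot\id)\Phi(v_\la)$ is $f(v_\mu)\ot\langle\Phi\rangle$, plus terms whose second factor has higher weight.
So a basis of the path space gives linearly independent constant terms.
By Lemma~\ref{lem:key} with $Z=M$, they span all constant terms.

(2) Independence follows from \eqref{triang} in the same way.
Let $\Gamma$ be a vertex operator for $V\ot W(x)$ with $\langle\Gamma\rangle\in(V\ot W)[[x]]$.
By Lemma~\ref{lem:VO}, $\Gamma(v_\la)$ is a power series in $z$ and $x$.
Put $w=zx$, and let $Z$ be the sum of the weight spaces of $(L(\mu)\ot V)((z))$.
Then $\Gamma$ is a $U$-morphism $L(\la)\to(Z\ot W)((w))$, and $\Gamma(v_\la)$ is a power series in $w$.
Since $\Hom_U(L(\nu),Z)=H_V(\nu,\mu)$, Lemma~\ref{lem:key} shows that $\langle\Gamma\rangle|_{x=0}$ lies in the image of $\cJ_{V,W}(0)$.
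\end{proof}

\section{Boundary qKZ equations}

In this section we prove that the correlation functions solve Cherednik's equations.

\subsection{Transport operators \cite{Che92}}
Label the factors of $M\ot V_1(z_1)\ot\cdots\ot V_N(z_N)$ by $0,1,\dots,N$.
Then $R_{ij}=R_{V_i,V_j}(z_j/z_i)$ and $R^\psi_{ij}=R_{\ol V_i,V_j}(z_iz_j)$.
For $1\le j\le N$, the \emph{transport operator} is
\begin{multline*}
\cT_j=R_{j,j+1}^{-1}\cdots R_{j,N}^{-1}\cdot K^\la_j\cdot R^\psi_{j,N}\cdots R^\psi_{j,j+1}\\
\cdot R^\psi_{j,j-1}\cdots R^\psi_{j,1}\cdot\bbK_{0j}\cdot R_{1,j}\cdots R_{j-1,j}.
\end{multline*}
It acts on power series in $x_1,\dots,x_N$, and its factor $K^\la_j$ contains the shift $z_j\mapsto pz_j$.
The \emph{boundary qKZ equations} are $\cT_j\Psi=\Psi$ for all $j$.
A joint eigenvector with eigenvalues $p^{-e_j}$ becomes a solution after multiplication by $\prod_jz_j^{e_j}$.

Let $M_j=M\ot V_1(z_1)\ot\cdots\ot V_{j-1}(z_{j-1})$ and $W_j=V_j(z_j)\ot\cdots\ot V_N(z_N)$.
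Define $\cA_j=K^\la_{W_j}\bbK_{M_j,W_j}$, where $K^\la_{W_j}$ is the difference operator $K^\la$ on $W_j$, and set $\cA_{N+1}=1$.

\begin{lemma}\label{lem:transport}
We have $\cT_j=\cA_{j+1}^{-1}\cA_j$.
These operators commute with $U_q(\g_X)$.
\end{lemma}

\begin{proof}
Label $M_j$, $V_j$, $W_{j+1}$ by $0,1,2$.
By \eqref{Kcop} and Lemma~\ref{lem:left},
\[
\cA_j=K_2^\la R_{12}^\psi K_1^\la\,\bbK_{02}R_{12}^\psi\bbK_{01},\qquad\cA_{j+1}=K_2^\la R_{12}^\psi\bbK_{02}R_{12}.
\]
Since $K_1^\la$ commutes with $\bbK_{02}$, we get $\cA_{j+1}^{-1}\cA_j=R_{12}^{-1}K_1^\la R_{12}^\psi\bbK_{01}$.
Expanding by \eqref{Rcop} and \eqref{Kcop} gives $\cT_j$.
The Hopf subalgebra $U_q(\g_X)$ lies in both $B$ and $B^\la$, so the intertwining properties of $\bbK$ and $K^\la$ show that it commutes with $\cA_j$.
\end{proof}

\subsection{The equation for one vertex operator}
The first identity below is the usual source of the qKZ equations.
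The second is its boundary counterpart.

\begin{prop}\label{prop:onepoint}
Let $\Phi\in H_V(\la,\mu)$, where $V$ may be defined over an extension field, and set $\by=\Phi(v_\la)$.
In $(L(\mu)\ot V)((z))$ we have
\begin{align}
q_2^{\la+2\rho}\,R\,\by&=q^{\sfc(\la)-\sfc(\mu)}\,\by,\label{bulkone}\\
K_2^\la\,\bbK\,\by&=q^{\sfc(\la)-\sfc(\mu)}\,\by.\label{bdyone}
\end{align}
\end{prop}

\begin{proof}
None of the operators below lowers the degree in $z$, and each coefficient of the result is a finite sum.

Since $\Delta(E_i)\by=0$, we have $(1\ot a)\by=(S(a)\ot1)\by$ for $a=E_i$, and hence for all $a\in U^+$.
Thus $\Xi\by=\Omega_1\by$.
So $R\by$ is obtained from $\by$ by multiplying the component whose second factor has weight $\nu$ by $q$ to the power
\[
(\la-\nu,\nu)+\sfc(\la-\nu)-\sfc(\mu)=\sfc(\la)-\sfc(\mu)-(\la+2\rho,\nu).
\]
This proves \eqref{bulkone}.

Set $\bw=R\by$.
This vector has weight $\la$ and is killed by all $\Delta^{\op}(E_i)$.
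Therefore $\Delta^{\op}(\Ups)\bw=\bw$, and
\begin{equation}\label{move}
(a\ot1)\bw=(1\ot S(a))\bw\qquad(a\in U^+).
\end{equation}
Exchanging the factors in \eqref{Upscop} gives $J_{21}\Delta^{\op}(\Ups)=\Ups_1R'_{21}\Ups_2$.
Hence
\begin{equation}\label{half}
\bbK\by=g_2R'_{21}\Ups_2\bw=g_2\,\Ups_1^{-1}J_{21}\bw .
\end{equation}

We now move all operators to the second factor.
Let $\Omega_X$ be the part of $\Omega$ coming from $\Xi_X$, and let $u_X$ act in weight $\nu$ by $q^{-(\theta\nu,\nu)}\Omega_X$.
By \eqref{move}, $(\Xi_X)_{21}\bw=(\Omega_X)_2\bw$.
Since $\bw$ has total weight $\la$, it follows that
\[
J_{21}\bw=(q^{\theta\la}u_X)_2\,\bw .
\]
To identify $u_X$, let $\omega\in V\ot V^*$ be the canonical invariant vector.
It satisfies $(1\ot a)\omega=(S(a)\ot1)\omega$, so $J\omega=(u_X\ot1)\omega$.
By naturality $\Delta(g)\omega=\omega$, and \eqref{gauge} gives $g\,u_X\,S(g)=1$.
We also have $gq^{\theta\la}=q^{-\tau\la}g$.
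Substituting in \eqref{half} and applying \eqref{move} to $\Ups^{-1}$, we find
\[
\bbK\by=\big(q^{-\tau\la}S(g)^{-1}\big)_2\,\Ups_1^{-1}\bw=\big(q^{-\tau\la}S(g)^{-1}S(\Ups)^{-1}\big)_2\,\bw=\big(q^{-\tau\la}S(K)^{-1}\big)_2\,\bw .
\]
Thus $K_2^\la\bbK\by=q_2^{\la+2\rho}\bw$, and \eqref{bdyone} follows from \eqref{bulkone}.
\end{proof}

\subsection{Correlation functions}

\begin{theorem}\label{thm:qKZ}
Let $M$ be a finite-dimensional weight $B$-module and $V_1,\dots,V_N\in\cC$.
In both the generic and the restricted case, the correlation function \eqref{corr} satisfies
\[
\cT_j\Psi=q^{\sfc(\mu_j)-\sfc(\mu_{j-1})}\,\Psi\qquad(1\le j\le N).
\]
\end{theorem}

\begin{proof}
The composition of $\Phi_j,\dots,\Phi_N$ is a vertex operator from $L(\la)$ to $L(\mu_{j-1})$ in the variable $z_j$, for the module
\[
V_j\ot V_{j+1}(z_{j+1}/z_j)\ot\cdots\ot V_N(z_N/z_j)
\]
over $\C((x_{j+1}))\cdots((x_N))$.
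So it satisfies \eqref{bdyone}.
The composition of $f,\Phi_1,\dots,\Phi_{j-1}$ is a $B$-morphism $L(\mu_{j-1})\to M_j$.
Apply it to the first factor of \eqref{bdyone}, coefficient by coefficient.
It commutes with $\bbK$ by \eqref{support}, so $\cA_j\Psi=q^{\sfc(\la)-\sfc(\mu_{j-1})}\Psi$.
Now use Lemma~\ref{lem:transport}.
\end{proof}

The operators $\cT_j$ depend only on $\la_-$, which leaves us free to vary $\la_+$.

\begin{corollary}\label{cor:fund}
Let $\la_-\in(\h^*)^{-\theta}$ be orthogonal to $s$ and lie outside a certain countable union of hyperplanes.
Consider the correlation functions with $Y=X$ and $\la=\la_-+\zeta$, where $\zeta$ runs over the $X$-dominant weights of the $B$-module $M\ot V_1\ot\cdots\ot V_N$.
Together with their images under $U_q(\g_X)$, they span this module over $\bbF_N$.
Hence they give a fundamental system of solutions of the boundary qKZ equations.
\end{corollary}

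\begin{proof}
We require \eqref{generic} for each of the finitely many weights $\la_0=\la_-+\zeta$.
By Theorem~\ref{thm:fact} and Lemma~\ref{lem:Iwasawa}(3), the correlation functions span the $U_q(\g_X)$-singular vectors of weight $\zeta$.
The action of $U_q(\g_X)$ is completely reducible, does not involve the $z_j$, and commutes with the $\cT_j$.
\end{proof}

\section{Elliptic K-matrices}

From now on we assume that $\dim M=1$, that $|p|\ne1$, and that the modules $V,W,V_j\in\cC$ are irreducible.
The condition on $p$ is automatic in the restricted case.
We abbreviate $\bbK_{M,V}$ to $\bbK_V$.

\subsection{Convergence}
We call a power series in $x=(x_1,\dots,x_N)$ \emph{meromorphic} if it is the Taylor series at $0$ of a meromorphic function on $\C^N$.
The next lemma is classical, but we need its estimate again later.

\begin{lemma}\label{lem:conv}
Let $a\in\C^\times$ with $|a|\ne1$, and let $A(x)$ be a meromorphic matrix series with $A(0)$ invertible.
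Every power series solution of $\varphi(x)=A(x)\varphi(ax)$ is meromorphic.
\end{lemma}

\begin{proof}
Inverting the equation if necessary, assume $|a|<1$.
Let $A_n,\varphi_n$ be the homogeneous components.
Take sup norms on a closed polydisc on which $A$ is holomorphic, so that $\|A_n\|\le c$.
For large $n$ we have $\|(1-a^nA_0)^{-1}\|\le2$, whence
\[
\|\varphi_n\|\le2c\,\Sigma_n,\qquad\Sigma_n=\sum_{m<n}|a|^m\|\varphi_m\|.
\]
Then $\Sigma_{n+1}\le(1+2c|a|^n)\Sigma_n$, so the $\Sigma_n$ and the $\|\varphi_n\|$ are bounded.
Thus $\varphi$ converges in the open polydisc, and the equation continues it to $\C^N$.
\end{proof}

By \cite{KS95,EM02}, $R_{V,W}(x)$ is meromorphic, and
\[
R_{W,V}(1/x)_{21}\,R_{V,W}(x)=u_{V,W}(x)
\]
is a scalar function.
We need the analogous facts for K-matrices.
The irreducibility argument below follows \cite[Sec.~5]{AV25a}, and the scalar factor is treated as for R-matrices in \cite{KS95,EM02}.

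\begin{lemma}\label{lem:mero}
The series $\bbK_V(z)$ and $K^\la_V(z)$ are meromorphic.
The products
\[
u_V(z)=\bbK_{\ol V}(1/z)\,\bbK_V(z),\qquad\widetilde u_V(z)=K^\la_V(z)\,K^\la_{\ol V}(1/pz)
\]
are scalar functions, independent of $\la\in\cS$.
\end{lemma}

\begin{proof}
First, the image $A$ of $U^-$ in $\End(V)$ is all of $\End(V)$.
Indeed, $V$ is simple over the negative Borel subalgebra by \cite[Prop.~3.5]{HJ12}, so it has no nonzero proper graded $A$-submodule.
The radical of $A$ is graded, hence zero.
The commutant of $A$ is graded as well.
Its homogeneous elements of nonzero weight are nilpotent, so they have nonzero graded kernel and vanish.
Those of weight zero are scalars.
Thus $A=\End(V)$.

By (B1), $\Delta(B_i)-1\ot F_i\in B\ot U^{\ge0}$.
So the elements $zB_i$ ($i\notin X$) and $B_i$ ($i\in X$) act on $M\ot V(z)$ by polynomials in $z$ whose values at $0$ are the $F_i$.
Hence $B$ acts absolutely irreducibly on $M\ot V(z)$ over $\C(z)$.
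Applying this to ${}^*V$ with $M$ trivial and transposing, we see that $B^\la$ acts absolutely irreducibly on $V(z)$.

Choose a matrix entry $e_V(z)$ of $\bbK_V(z)$ with $e_V(0)\ne0$.
The intertwining equation is a linear system over $\C(z)$ with a one-dimensional solution space, so $\bbK_V/e_V$ is rational.
By naturality, $\bbK_{M,V\ot V^*}(z)$ fixes the canonical vector of $V\ot V^*$.
By \eqref{Kcop}, this operator is $e_Ve_{V^*}$ times a meromorphic one.
So $e_Ve_{V^*}$ is meromorphic, and likewise $e_{V^*}e_{V^{**}}$.
Now $V^{**}\cong V(a)$ with $a=q^{-2(\rho,\del)/d}$, so $e_{V^{**}}(z)/e_V(az)$ is rational.
Therefore $e_V(z)/e_V(az)$ is meromorphic, and so is $e_V$ by Lemma~\ref{lem:conv}.
The case of trivial $M$ shows that $K_{V^*}(z)$, and hence $K^\la_V(z)$, is meromorphic.

The two products are scalar by Schur's lemma.
Finally, let $b=q^{(\la,\del)/d}$.
We have $K_V^\la(z)=q_V^\la K_V^0(bz)q_V^{\tau\la}$ and $q_{\ol V}^\xi=q_V^{-\tau\xi}$.
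So $\widetilde u_V(z)$ is the corresponding function for $\la=0$, evaluated at $bz$, and $b$ is the same for all heights.
\end{proof}

\begin{prop}\label{prop:conv}
The series $\Psi_{V_1,\dots,V_N}$ and $\cJ_{V,W}$ are meromorphic.
\end{prop}

\begin{proof}
The operator $\cT_1\cT_2^2\cdots\cT_N^N$ is the substitution $x\mapsto px$, followed by a meromorphic matrix that is invertible at $0$.
So Theorem~\ref{thm:qKZ} and Lemma~\ref{lem:conv} apply to $\Psi$.

For $\cJ_{V,W}$, write \eqref{bulkone} for $\Phi'\in H_W(\la,\nu)$.
Apply $\Phi\in H_V(\nu,\mu)$ to the first factor, use \eqref{Rcop}, and take the coefficient of $v_\mu$.
This gives the qKZ equation of \cite{FR92},
\begin{equation}\label{bulkqKZ}
q_W^{\la+\mu+2\rho}\,R_{V,W}(px)\,\cJ_{V,W}(px)=\cJ_{V,W}(x)\,D,
\end{equation}
where $D$ acts on the summand $\nu$ by $q^{\sfc(\la)-\sfc(\nu)}$.
Lemma~\ref{lem:conv} applies again.
\end{proof}

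\subsection{Connection matrices}
By Proposition~\ref{prop:conv}, the isomorphisms $\Psi_V(z)$ and $\cJ_{V,W}(x)$ of Theorem~\ref{thm:fact} are also isomorphisms over the field of meromorphic functions on $\C^\times$.
The $B$-morphism $\bbK_V(z)$ maps $H_{M\ot V(z)}(\la)$ onto $H_{M\ot\ol V(1/z)}(\la)$.
By Lemma~\ref{lem:VO}, $\check R_{V,W}(x)=\mathrm{flip}\circ R_{V,W}(x)$ maps $H_{V\ot W(x)}(\la,\mu)$ onto $H_{W\ot V(1/x)}(\la,\mu)$.
This justifies the following definition.

\begin{definition}
The \emph{boundary weights} and the \emph{face weights} are the invertible operators, meromorphic on $\C^\times$,
\begin{align*}
\sfK_V(z)&\colon\bigoplus_\mu H_M(\mu)\ot H_V(\la,\mu)\to\bigoplus_{\mu'}H_M(\mu')\ot H_{\ol V}(\la,\mu'),\\
\sfW_{V,W}(x)&\colon\bigoplus_\nu H_V(\nu,\mu)\ot H_W(\la,\nu)\to\bigoplus_{\nu'}H_W(\nu',\mu)\ot H_V(\la,\nu')
\end{align*}
determined by
\begin{align}
\bbK_V(z)\,\Psi_V(z)&=\Psi_{\ol V}(1/z)\,\sfK_V(z),\label{defK}\\
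\check R_{V,W}(x)\,\cJ_{V,W}(x)&=\cJ_{W,V}(1/x)\,\sfW_{V,W}(x).\label{defW}
\end{align}
\end{definition}

The $\sfW_{V,W}$ do not involve the boundary.
For $Y=\emptyset$ and $Y=I$ they are the face weights of \cite{FR92}.
On a longer path, we let $\sfK$ act on the factors $H_M\ot H_{V_1}$, changing only the height $\mu_0$.
We let $\sfW$ act on two consecutive factors $H_{V_i}\ot H_{V_{i+1}}$, changing only $\mu_i$.
These local operators are the connection matrices for every $N$.

\begin{prop}\label{prop:exchange}
As meromorphic functions on $(\C^\times)^N$,
\begin{align*}
\bbK_{V_1}(z_1)\,\Psi_{V_1,V_2,\dots}(z_1,z_2,\dots)&=\Psi_{\ol V_1,V_2,\dots}(1/z_1,z_2,\dots)\,\sfK_{V_1}(z_1),\\
\check R_{V_i,V_{i+1}}(x_{i+1})\,\Psi_{\dots,V_i,V_{i+1},\dots}(\dots,z_i,z_{i+1},\dots)&\\
=\Psi_{\dots,V_{i+1},V_i,\dots}&(\dots,z_{i+1},z_i,\dots)\,\sfW_{V_i,V_{i+1}}(x_{i+1}).
\end{align*}
\end{prop}

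\begin{proof}
Since $L(\mu_1)=Bv_{\mu_1}$, the value of $(f\ot\id)\Phi_1(z_1)$ on any vector is obtained from its value on $v_{\mu_1}$ by a matrix of Laurent polynomials.
So all its matrix elements are meromorphic on $\C^\times$.
As both sides of \eqref{defK} come from $B$-morphisms, that identity holds on all of $L(\mu_1)$.
In the same way, Lemma~\ref{lem:VO} shows that all matrix elements of $(\Phi_i\ot\id)\Phi_{i+1}$ are powers of $z_i$ times meromorphic functions of $x_{i+1}$, and that \eqref{defW} holds for all of them.

Take $k=1$ for the first identity and $k=i+1$ for the second.
Each $\Psi$ is a quotient of entire functions of $x$ whose denominator is nonzero at $0$.
So it is holomorphic near every point of the $x_k$-axis outside a discrete set.
Its Taylor coefficients in the other variables are meromorphic in $x_k$, and they continue the coefficients of the formal series.
Fixing the exponents of the other variables leaves finitely many weights for the vectors in $L(\mu_{j-1})$, $j\ne k$.
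Hence each coefficient is a finite combination of the matrix elements just considered.

The substitution on the right-hand side inverts $x_k$ and multiplies the other variables by powers of $x_k$.
So both sides are holomorphic near a general point of the $x_k$-axis.
They have the same Taylor coefficients there by the first paragraph, and therefore they are equal.
\end{proof}

\subsection{The elliptic reflection equation}

\begin{theorem}\label{thm:elliptic}
The following hold in both the generic and the restricted case.
\begin{enumerate}\itemsep2mm
\item On $\cP_{V,W}(\la)$, the boundary weights satisfy the reflection equation
\begin{multline*}
\sfW_{\ol W,\ol V}(w/z)\,\sfK_W(w)\,\sfW_{\ol V,W}(zw)\,\sfK_V(z)\\
=\sfK_V(z)\,\sfW_{\ol W,V}(zw)\,\sfK_W(w)\,\sfW_{V,W}(w/z).
\end{multline*}
Moreover, $\sfK_{\ol V}(1/z)\,\sfK_V(z)=u_V(z)$.
\item There are nonzero meromorphic functions $t_V$ and $t_{V,W}$ on $\C^\times$, independent of the heights, such that each matrix entry $\varphi$ of $\sfK_V/t_V$, respectively $\sfW_{V,W}/t_{V,W}$, satisfies $\varphi(pz)=q^{e}\varphi(z)$ with
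\[
e=2\sfc(\la)-\sfc(\mu)-\sfc(\mu'),\quad\text{respectively}\quad e=\sfc(\la)+\sfc(\mu)-\sfc(\nu)-\sfc(\nu').
\]
In particular, each entry is a constant times a ratio of products of theta functions for the elliptic curve $\C^\times/p^\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Naturality of $\bbK$ with respect to $\check R_{V,W}$, combined with \eqref{Kcop}, gives
\[
R_{12}\,\bbK_{02}\,R^\psi_{12}\,\bbK_{01}=\bbK_{01}\,R^\psi_{21}\,\bbK_{02}\,R_{12}.
\]
Since $(\psi\ot\psi)(R)=R_{21}$, this is the stated equation with $\check R$ and $\bbK$ in place of $\sfW$ and $\sfK$.
Apply both sides to $\Psi_{V,W}(z,w)$ and use Proposition~\ref{prop:exchange} four times on each side.
We obtain the desired identity multiplied on the left by $\Psi_{\ol V,\ol W}(1/z,1/w)$.
This factor is injective by Theorem~\ref{thm:fact}.
The second claim follows by applying \eqref{defK} twice.

(2) Let $D$ act on the summand $\mu$ of $\cP_V(\la)$ or $\cP_{\ol V}(\la)$ by $q^{\sfc(\la)-\sfc(\mu)}$.
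Theorem~\ref{thm:qKZ} for $V$ at $z$ and for $\ol V$ at $1/pz$, together with \eqref{defK}, gives
\begin{align*}
\Psi_V(z)\,D&=K_V^\la(z)\,\Psi_{\ol V}(1/pz)\,\sfK_V(pz),\\
\Psi_{\ol V}(1/pz)\,D&=K^\la_{\ol V}(1/pz)\,\Psi_V(z)\,\sfK_{\ol V}(1/z).
\end{align*}
Substitute the second equation in the first and cancel $\Psi_V(z)$.
By Lemma~\ref{lem:mero} and (1), we obtain
\[
\sfK_V(pz)=\big(u_V(z)\,\widetilde u_V(z)\big)^{-1}D\,\sfK_V(z)\,D .
\]
Similarly, use \eqref{bulkqKZ} for $(V,W)$ at $x$ and for $(W,V)$ at $1/px$.
The operator $q^{\la+\mu+2\rho}$ acts on $(V\ot W)_{\la-\mu}$ by $q^{\sfc(\la)-\sfc(\mu)}$, so the same computation gives
\[
\sfW_{V,W}(px)=u_{V,W}(x)^{-1}\,q^{\sfc(\mu)-\sfc(\la)}\,D\,\sfW_{V,W}(x)\,D,
\]
with $D$ as in \eqref{bulkqKZ}.

The functions $u_V\widetilde u_V$ and $u_{V,W}$ do not depend on the heights.
Unless there is nothing to prove, pick one nonzero entry of $\sfK_V$.
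Multiplying it by a ratio of two theta functions, we get $t_V$ with $t_V(pz)=t_V(z)/u_V(z)\widetilde u_V(z)$.
The function $t_{V,W}$ is constructed in the same way.
\end{proof}

\begin{remarks}\hfill
\begin{enumerate}\itemsep1mm
\item If $Y=X=\emptyset$, then $H_V(\la,\mu)=V_{\la-\mu}$, and Theorem~\ref{thm:elliptic}(1) is the dynamical reflection equation with dynamical variable $\la$.
If also $\tau=\id$, then $\cP_V(\la)=V$, so $\sfK_V(z)$ is a square matrix of size $\dim V$.

\item In the restricted case, the boundary height $\mu$ ranges over the dominant weights with $H_M(\mu)\ne0$.
Such weights exist at infinitely many levels for every pair, already with $M$ trivial.
Indeed, let $\nu$ be dominant integral with $\nu(h_i)=0$ for $i\in X$.
The pullback of $L(\nu)$ by $\psi$ is the graded dual of $L(\tau\nu)$, so $K$ defines a $B$-invariant functional on $L(\nu)\ot L(\tau\nu)$.
As $Kv_\nu\in\C^\times v_\nu$, this functional is nonzero on the component $L(\nu+\tau\nu)$.\rmkend
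\end{enumerate}
\end{remarks}

\subsection{The trigonometric limit}
Let $Y=X$, and translate all heights by $ts$ with $t\in\C$.
Condition \eqref{generic} persists for all but countably many $t$.
The step becomes $\epsilon^2p$, where $\epsilon=q^t$.
By Lemmas~\ref{lem:Iwasawa}(3) and~\ref{lem:VO}, the path space $\cP_V(\la)$ does not change.

The constant term $\Psi_V(0)$ does not change either.
Indeed, it involves only the submodule $U_q(\g_X)v_\mu$ of $L(\mu)$, and it is the Clebsch--Gordan isomorphism from $\cP_V(\la)$ onto the $U_q(\g_X)$-singular vectors of weight $\la_+$ in $M\ot V$.
For $X=\emptyset$ it is the identity.

\begin{prop}\label{prop:limit}
For general $z$, as $\epsilon\to0$,
\[
\sfK_V(z)\longrightarrow\Psi_{\ol V}(0)^{-1}\,\bbK_V(z)\,\Psi_V(0).
\]
\end{prop}

\begin{proof}
By \eqref{qxi}, $K^{\la+ts}=T_\epsilon K^\la T_\epsilon$.
The operator $D$ is unchanged, since $(s,\la-\mu)=0$.
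So $\varphi(w)=\Psi_V(w/\epsilon)$ satisfies
\[
\varphi(w)\,D=K_V^\la(w)\,\bbK_V(\epsilon pw)\,\varphi(\epsilon^2pw),\qquad\varphi(0)=\Psi_V(0).
\]
For small $\epsilon$, the estimate in the proof of Lemma~\ref{lem:conv} holds for all $n\ge1$, with a disc and a constant $c$ independent of $\epsilon$.
Thus $\varphi$ is uniformly bounded near $0$, and $\Psi_V(z)=\varphi(\epsilon z)$ tends to $\Psi_V(0)$ locally uniformly on $\C$.
The same holds for $\ol V$, and we conclude by \eqref{defK}.
\end{proof}

For trivial $M$ we have $\bbK_V(z)=K_V(z)$, which is a scalar multiple of the trigonometric K-matrix of the pair.
Letting $\la_+$ vary, we obtain an elliptic deformation of that K-matrix on all $U_q(\g_X)$-isotypic components of $V$.

\begin{example}
Let $\g=\widehat{\mathfrak{sl}}_2$, $X=\emptyset$, $\tau\ne\id$, $\dim V=2$ and $|p|<1$.
This is the setting of \cite{Skl88}, see \cite[Sec.~6.8]{AV24}.
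Identify $\ol V$ with $V$ and set $r_\xi(x)=(\xi-x)/(\xi x-1)$.
Up to scalar factors and signs,
\[
\bbK_V(z)=\operatorname{diag}\big(1,r_\xi(z^2)\big),\qquad K_V^\la(z)=\operatorname{diag}\big(1,r_\eta(pz^2)\big)
\]
for some constants $\xi,\eta$.
There is one boundary height $\mu$, and its two neighbours $\la$ have the same $\la_-$.
By Theorem~\ref{thm:qKZ}, the ratio of the two correlation functions, normalized at $z=0$, is
\[
\prod_{n\ge0}\frac{(1-p^{2n+2}z^2/\xi)(1-p^{2n+1}z^2/\eta)}{(1-p^{2n+2}\xi z^2)(1-p^{2n+1}\eta z^2)}.
\]
By \eqref{defK}, the ratio of the two boundary weights is a constant multiple of
\[
\frac{\vartheta(z^2/\xi)\,\vartheta(pz^2/\eta)}{\vartheta(\xi z^2)\,\vartheta(p\eta z^2)},\qquad\vartheta(x)=\prod_{n\ge0}(1-p^{2n}x)(1-p^{2n+2}/x).
\]
This is the form of the diagonal boundary weights in \cite{BPO96}.\rmkend
\end{example}

\subsection{Connections}
We end with some questions that are not settled here.

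\begin{enumerate}\itemsep1mm
\item In general the weights $\sfK_V(z)$ are given by the convergent series in \eqref{defK}.
We have not found the zeros and poles of their entries, which would give closed formulae in theta functions.
\item The two boundaries in Theorem~\ref{thm:qKZ} have the same Satake diagram, with parameters varied through $M$ and $\la$.
Boundaries with different diagrams seem to require other infinite-dimensional $B$-modules.
\item At $p=1$, transport operators are related to values of boundary transfer matrices \cite{Vla15}.
The asymptotics of the correlation functions as $p\to1$ should therefore give eigenvectors for transfer matrices of the kind defined in \cite{AV24}.
\end{enumerate}

\end{document}
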